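\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\title{The asymptotic number of labeled graphs\\ of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $T_{n,k}$ be the number of labeled graphs with $n$ vertices and treewidth at most $k$. The bounds of Baste, Noy, and Sau on $T_{n,k}$ leave a gap of order $(\log k)^n$. We close this gap and identify the constant in the base of the exponential: uniformly for $2\le k<n$,
$$T_{n,k}=\frac{n!}{k!}\cdot(\theta k)^{n-k}\cdot 2^{kn-\frac{k(k+1)}{2}}\cdot\exp\Big(O\Big(\frac{(n-k)\log k}{\sqrt k}+\log^2k\Big)\Big),$$
where $\theta$ is the normalized growth rate of the number of $0/1$ matrices that can be permuted into triangular form. The same formula holds for pathwidth and proper-pathwidth. For every fixed $k$ we also prove that $T_{n,k}\sim g_k\,n^{-5/2}\gamma_k^{\,n}\,n!$, which was known only for $k\le2$. More generally, every addable minor-closed class of bounded treewidth is subcritical. This is the direction of a conjecture of Noy that had remained open.
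\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{$k$-tree} is obtained from a clique on $k$ vertices by repeatedly creating a vertex and joining it to an existing $k$-clique. A graph on $n>k$ vertices has \emph{treewidth} at most $k$ exactly when it is a spanning subgraph of a $k$-tree (see~\cite{Kloks}). We study the number $T_{n,k}$ of such graphs on the vertex set $\{1,\dots,n\}$.

Labeled $k$-trees were counted by Beineke and Pippert~\cite{BP}. Their subgraphs are harder to count, because one graph may lie in many $k$-trees. Asymptotic formulas for $T_{n,k}$ are known for forests ($k=1$)~\cite{Takacs} and series-parallel graphs ($k=2$)~\cite{BGKN}. Castellv\'i, Drmota, Noy, and Requil\'e~\cite{CDNR} obtained such a formula for the \emph{chordal} graphs of treewidth at most $k$. Recently Zou \emph{et al.}~\cite{Zou} gave an algorithm that computes $T_{n,k}$ in polynomial time for fixed $k$. Both papers record the asymptotic enumeration for $k\ge3$ as open. To our knowledge, the best bounds for general $k$ are the following.

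\begin{theorem}[Baste, Noy, and Sau~\cite{BNS}]\label{thm:bns}
For $1<k\le n$,
$$\Big(\frac{k\,2^k\,n}{128e\log k}\Big)^n 2^{-\frac{k(k+3)}2}k^{-2k-2}\ \le\ T_{n,k}\ \le\ (k\,2^k\,n)^n\,2^{-\frac{k(k+1)}2}k^{-k}.$$
\end{theorem}

These authors conjectured that, for some $c>0$ and some function $f$ with $k^{-2k-2}\le f(k)\le k^{-k}$,
\begin{equation}\label{eq:conj}
T_{n,k}\ \ge\ (c\,k\,2^k\,n)^n\cdot2^{-\frac{k(k+1)}2}\cdot f(k).
\end{equation}
Allred and Ellingham~\cite[Question 8.10]{AE} also ask for close bounds on the growth constants for treewidth and pathwidth.

We improve both sides of Theorem~\ref{thm:bns} until their bases agree asymptotically. Call a square $0/1$ matrix a \emph{staircase} if its rows and its columns can be permuted, independently of each other, so that all entries above the diagonal are zero. Let $\Delta_\ell$ be the number of $\ell\times\ell$ staircases, and put
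$$\delta_\ell=\frac{\Delta_\ell}{(\ell!)^2\,2^{\binom{\ell+1}2}},\qquad\theta=\lim_{\ell\to\infty}\delta_\ell^{1/\ell}.$$
We show in Section~\ref{sec:stair} that the limit exists and that $1/3<\theta<0.563$. Throughout the article we write
$$m=n-k,\qquad E=kn-\binom{k+1}2=\binom k2+km,\qquad\Lambda_{n,k}=\frac{n!}{k!}\,(\theta k)^m\,2^E.$$

\begin{theorem}\label{thm:main}
For all integers $2\le k<n$, with an absolute implied constant,
$$T_{n,k}=\Lambda_{n,k}\cdot\exp\Big(O\Big(\frac{m\log k}{\sqrt k}+\log^2k\Big)\Big).$$
The same estimate holds for the number of labeled $n$-vertex graphs of pathwidth at most $k$, and of proper-pathwidth at most $k$.
\end{theorem}

By Stirling's formula, Theorem~\ref{thm:main} proves~\eqref{eq:conj} with $f(k)=k^{-2k}$. More precisely, as $k\to\infty$ and uniformly in $n>k$,
$$T_{n,k}=\Big(\Big(\frac\theta e+o(1)\Big)\,k\,2^k\,n\Big)^n\cdot2^{-\frac{k(k+1)}2}\cdot\Big(\frac e{\theta k^2}\Big)^k.$$
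For fixed $k$ we obtain an asymptotic formula.

\begin{theorem}\label{thm:fixed}
For every $k\ge1$ there are constants $g_k,\gamma_k>0$ such that
$$T_{n,k}\sim g_k\cdot n^{-5/2}\cdot\gamma_k^{\,n}\cdot n!\qquad(n\to\infty).$$
Moreover, $\gamma_k=\theta\,k\,2^k\,\big(1+O(k^{-1/2}\log k)\big)$ as $k\to\infty$.
\end{theorem}

The first assertion comes from a more general result. A minor-closed class is \emph{addable} if all its excluded minors are $2$-connected. Let $B(y)$ be the exponential generating function of the $2$-connected graphs of the class, together with $K_2$, and let $\rho$ be its radius of convergence. The class is \emph{subcritical} if $\tau B''(\tau)=1$ for some $0<\tau<\rho$; see~\cite{DFKKR}. Noy~\cite{Noy} conjectured that an addable minor-closed class is subcritical if and only if it excludes a planar graph, which by~\cite{RS} means that it has bounded treewidth. Georgakopoulos and Wagner~\cite{GW} disproved the ``only if'' direction and left the other one open. We prove it.

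\begin{theorem}\label{thm:sub}
Every addable minor-closed class of bounded treewidth is subcritical.
\end{theorem}

We estimate $\delta_\ell$ in Section~\ref{sec:stair}. In Section~\ref{sec:const} we construct graphs of proper-pathwidth at most $k$, and in Section~\ref{sec:count} we count them. The construction follows~\cite{BNS} in inserting vertices by blocks into a set of $k$ active vertices, and our markers play the role of the anchors used there. The new point is that a block carries no order and may use any staircase, so that blocks can be long. Section~\ref{sec:upper} proves the matching upper bound. Theorems~\ref{thm:fixed} and~\ref{thm:sub} are proved in Section~\ref{sec:fixed}, and Section~\ref{sec:further} lists the questions that remain. We write $(a)_\ell=a(a-1)\cdots(a-\ell+1)$.

\section{Staircase matrices}\label{sec:stair}

\subsection{The constant $\theta$}

\begin{lemma}\label{lem:theta}
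The limit $\theta$ exists, $\delta_\ell\ge\theta^\ell$ for all $\ell\ge0$, and $1/3<\theta<0.563$.
\end{lemma}

\begin{proof}
A triangular form of order $a+b$ consists of diagonal blocks of orders $a$ and $b$, and of $ab$ entries below them. Hence $\Delta_{a+b}\le\binom{a+b}a^2\Delta_a\Delta_b2^{ab}$, that is, $\delta_{a+b}\le\delta_a\delta_b$. By Fekete's lemma, $\theta$ exists and equals $\inf_{\ell\ge1}\delta_\ell^{1/\ell}$.

Let $A$ be the adjacency matrix of a labeled acyclic digraph, and let $P$ be a permutation matrix. Then $(\mathrm{Id}+A)P$ is a staircase. It has permanent $1$, so it determines $P$ and $A$. The number of acyclic digraphs on $\ell$ labeled vertices is $\Theta(\ell!\,2^{\binom\ell2}p^{-\ell})$ with $p=1.488\ldots$~\cite{Robinson,Stanley}. Thus $\theta\ge1/(2p)>1/3$.

A $3\times3$ matrix is a staircase if and only if its zeros, viewed as edges of $K_{3,3}$, contain a path with three edges. The exceptions are the star forests in $K_{3,3}$. There are $1,9,36,48,9$ of them with $0,1,2,3,4$ edges, and none with more. So $\Delta_3=512-103=409$ and $\theta\le(409/2304)^{1/3}<0.563$. \qed
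\end{proof}

\subsection{Bounding the subexponential factor}

The next lemma is needed only for the upper bound.

\begin{lemma}\label{lem:kappa}
There is a constant $\kappa\ge1$ such that $\delta_\ell\le\kappa\,\theta^\ell$ for all $\ell\ge0$.
\end{lemma}

\begin{proof}
Put $h(\ell)=\delta_\ell/\theta^\ell$, so that $h(\ell)\ge1$ and $\log h(\ell)=o(\ell)$. Call $\ell$ a \emph{record} if $h(\ell)\ge h(j)$ for all $j\le\ell$. Let $\pi_i$ be the probability that $i-1$ fair bits contain at most $i/4$ ones. Since $\pi_i$ decays exponentially, we can fix an integer $K\ge4$ with $\sum_{i>K}\theta^{-1}h(i-1)\pi_i\le1/4$. Call a staircase \emph{regular} if, for every integer $z\ge0$, at most $Kz$ rows and at most $Kz$ columns have at most $z$ ones. In particular, a regular staircase has no zero row or column. Let $\Delta^*_\ell$ be the number of regular staircases of order $\ell$.

\smallskip\noindent\emph{Step 1: if $\ell\ge K$ is a record, then $\Delta_\ell^*\ge2^{-2K^3-1}\Delta_\ell$.}
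Consider the staircases that have a triangular form whose $i$-th row contains at most $i/4$ ones. Cut this form into diagonal blocks of orders $i-1$, $1$, and $\ell-i$. The first $i-1$ entries of row $i$ lie outside these blocks. Counting as in Lemma~\ref{lem:theta}, the proportion of these staircases is at most
$$\frac{\delta_{i-1}\,\delta_1\,\delta_{\ell-i}\,\pi_i}{\delta_\ell}=\frac{h(i-1)\,h(\ell-i)\,\pi_i}{\theta\,h(\ell)}\le\theta^{-1}h(i-1)\pi_i.$$
The same bound holds for the $i$-th column from the right. So at least half of all staircases have a triangular form in which, for all $i>K$, both the $i$-th row and the $i$-th column from the right have more than $i/4$ ones.

In such a form, set to $1$ the first $K$ entries of the first column and the last $K$ entries of the last row, and then undo the permutations. The result is a regular staircase. Each changed entry lies in a row or column that has at most $K$ ones after the change. By regularity, such rows and columns contain at most $2K^3$ ones in total. Hence each matrix is obtained at most $2^{2K^3}$ times.

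\smallskip\noindent\emph{Step 2: there is $c>0$ such that $h(2\ell)\ge c\,h(\ell)^2$ for every record $\ell\ge K$.}
A \emph{split} of a $2\ell\times2\ell$ matrix $M$ is a pair $(I,J)$ of a set of $\ell$ rows and a set of $\ell$ columns such that $M[I,\overline J]=0$ and both $M[I,J]$ and $M[\overline I,\overline J]$ are regular staircases. Here the bar denotes complement. A matrix with a split is a staircase. If $s(M)$ is the number of splits of $M$, then
$$\sum_Ms(M)=\binom{2\ell}\ell^2(\Delta_\ell^*)^2\,2^{\ell^2}.$$
Fix $(I,J)$ and the two regular blocks, and choose $M[\overline I,J]$ uniformly at random. We bound the expectation of $s(M)$. For a split $(I',J')$, put
$$I^+=I'\setminus I,\quad I^-=I\setminus I',\quad J^+=J'\setminus J,\quad J^-=J\setminus J',$$
and let $y=|I^+|=|I^-|$ and $z=|J^+|=|J^-|$.

In $M[\overline I,\overline J]$, the rows of $I^+$ have all their ones in $J^+$. Conversely, a column of $J^+$ is nonzero in $M[I',J']$ and vanishes on $I$, so it has a one in $I^+$. Thus $I^+$ determines $J^+$, and $I^+$ is a subset of the at most $Kz$ rows of $M[\overline I,\overline J]$ with at most $z$ ones. Symmetrically, $J^-$ determines $I^-$, and $J^-$ is a subset of the at most $Ky$ columns of $M[I,J]$ with at most $y$ ones.

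It follows that $y\le Kz$ and $z\le Ky$, and that for given $y,z$ there are at most $2^{K(y+z)}$ candidates for $(I',J')$. These candidates depend only on the fixed blocks. Each requires $M[I^+,J^-]=0$, which has probability $2^{-yz}$. So the expectation of $s(M)$ is at most
$$K_1=\sum_{y\le Kz,\ z\le Ky}2^{K(y+z)-yz}.$$
This sum is finite because $yz\ge(y+z)^2/(K+1)^2$ in its range. Therefore $\sum_Ms(M)^2\le K_1\sum_Ms(M)$, and the Cauchy--Schwarz inequality gives $\Delta_{2\ell}\ge K_1^{-1}\sum_Ms(M)$. Together with Step~1, this proves the claim.

\smallskip\noindent\emph{Step 3.}
If $h$ is unbounded, take a record $\ell_0\ge K$ with $c\,h(\ell_0)\ge2$. Let $\ell_{j+1}$ maximize $h$ on $[\ell_j,2\ell_j]$. Each $\ell_j$ is a record, and $c\,h(\ell_{j+1})\ge(c\,h(\ell_j))^2$. Thus $c\,h(\ell_j)\ge2^{2^j}$ while $\ell_j\le2^j\ell_0$. This contradicts $\log h(\ell)=o(\ell)$. \qed
\end{proof}

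\section{The construction}\label{sec:const}

In Sections~\ref{sec:const}--\ref{sec:upper} we assume that $k$ exceeds a suitable absolute constant. For bounded $k$, Theorem~\ref{thm:main} only asserts that the counts are $n!\,e^{O(n)}$. This follows from the upper bound of Theorem~\ref{thm:bns} and from the $n!/2$ labeled paths.

\subsection{Notation and definitions}

Let $A$ be a set of $k$ vertices, called \emph{active}. A \emph{block of length $\ell$ on $A$} consists of:
\begin{enumerate}
\item a set $V$ of $\ell$ new vertices;
\item a set $U\subseteq A$ of $\ell$ vertices, which become \emph{frozen};
\item a set of edges, each joining a vertex of $V$ to a vertex of $A\cup V$, such that the adjacency matrix with rows $U$ and columns $V$ is a staircase.
\end{enumerate}
After the block, the active set is $(A\setminus U)\cup V$. No ordering of $U$ or $V$ is part of the data. The pairs inside $V$ and the pairs between $V$ and $A\setminus U$ are unconstrained, and we call them \emph{free}. There are $k\ell-\binom{\ell+1}2$ free pairs, so the number of blocks with given $A$ and $V$ is
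\begin{equation}\label{eq:block}
\binom k\ell\Delta_\ell\,2^{k\ell-\binom{\ell+1}2}=\ell!\,(k)_\ell\,\delta_\ell\,2^{k\ell}.
\end{equation}
Put $r=\lceil\log_2k\rceil+1$. A \emph{marker} is a block of length $r$ in which the edges between $U$ and $V$ form the order-preserving perfect matching.

\subsection{Description of the construction}

Let $L$ be an integer with $r\le L\le k/4$, to be chosen in Subsection~\ref{sub:L}. Assume for now that $m\ge2r$, and let $p=\lceil(m-r)/(L+r)\rceil$. Then $pr\le m-r\le p(L+r)$. So we can fix integers $0\le\ell_1,\dots,\ell_p\le L$ with $m=(p+1)r+\sum_j\ell_j$. A \emph{configuration} is built as follows.

\begin{enumerate}
\item Partition $\{1,\dots,n\}$ into a set $S_0$ of size $k-r$, sets $W_0,\dots,W_{p+1}$ of size $r$, and sets $V_1,\dots,V_p$ of sizes $\ell_1,\dots,\ell_p$.
\item Take $S_0\cup W_0$ as the first active set and choose any graph on it. Its pairs are also called free.
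\item Apply a marker that introduces $W_1$ and freezes $W_0$.
\item For $j=1,\dots,p$, apply a block that introduces $V_j$ and freezes some $U_j\subseteq S_{j-1}$, and put $S_j=(S_{j-1}\setminus U_j)\cup V_j$. Then apply a marker that introduces $W_{j+1}$ and freezes $W_j$.
\end{enumerate}
The active sets are therefore
$$S_0\cup W_0,\quad S_0\cup W_1,\quad S_1\cup W_1,\quad S_1\cup W_2,\quad\dots,\quad S_p\cup W_{p+1},$$
and every pair contained in one of them is free. A configuration is \emph{good} if, for $0\le j\le p$, every vertex of $S_j$ has a neighbor in $W_j$ and a neighbor in $W_{j+1}$. Let $R_{n,k}$ be the number of distinct graphs given by good configurations.

\subsection{Bounding the proper-pathwidth}

A \emph{path-decomposition} of a graph is a sequence of vertex sets $X_1,\dots,X_t$ that covers every vertex and every edge, and in which each vertex occupies an interval. Its width is $\max_i|X_i|-1$. It is \emph{proper}~\cite{TUK} if no set contains another and $|X_a\cap X_c|\le|X_b|-2$ whenever $a<b<c$. The least possible widths are the \emph{pathwidth} and the \emph{proper-pathwidth}. Treewidth is at most pathwidth, which is at most proper-pathwidth.

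In each block or marker, order $U=\{u_1,\dots,u_\ell\}$ and $V=\{v_1,\dots,v_\ell\}$ so that $u_i$ is adjacent to $v_j$ only if $j\le i$. Use the sets
$$(A\setminus\{u_1,\dots,u_{i-1}\})\cup\{v_1,\dots,v_i\},\qquad1\le i\le\ell.$$
Concatenating these sequences gives a path-decomposition whose sets all have size $k+1$. Each set contains a vertex $v_i$ that is in no earlier set, and a different vertex $u_i$ that is in no later set. So the decomposition is proper, and all our graphs have proper-pathwidth at most $k$.

\section{Counting the constructed graphs}\label{sec:count}

\subsection{Number of good configurations}

Fix all choices except those on the free pairs, and make the latter uniformly at random. Goodness consists of at most $2k(p+1)$ distinct conditions, each saying that a given vertex outside $\bigcup_jW_j$ has a neighbor in a given $W_j$. Distinct conditions involve disjoint sets of free pairs. Since $2^{-r}\le1/(2k)$, they all hold with probability at least $(1-2^{-r})^{2k(p+1)}\ge4^{-(p+1)}$.

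The number of free pairs is $F=E-\sum_j\binom{\ell_j+1}2-(p+1)\binom{r+1}2$. So the number of good configurations is at least
\begin{align*}
&\frac{n!\;2^F\,4^{-(p+1)}}{(k-r)!\,(r!)^{p+2}\prod_j\ell_j!}\ \prod_{j=1}^p\binom{k-r}{\ell_j}\Delta_{\ell_j}\\
&\hspace{2cm}\ge\ \frac{n!}{k!}\,2^E\,e^{-O(p\log^2k)}\prod_{j=1}^p(k-r)_{\ell_j}\,\delta_{\ell_j}.
\end{align*}
For $\ell\le L$ we have $(k-r)_\ell\ge(k-2L)^\ell\ge k^\ell e^{-4L\ell/k}$, and $\delta_\ell\ge\theta^\ell$ by Lemma~\ref{lem:theta}. As $\sum_j\ell_j=m-(p+1)r$, the number of good configurations is at least
\begin{equation}\label{eq:good}
\Lambda_{n,k}\cdot\exp\big(-O(mL/k+p\log^2k)\big).
\end{equation}

\subsection{Number of duplicates}

Let $G$ be the graph of a good configuration. There are at most $n^r$ possibilities for $W_0$. For $0\le j\le p$, the vertices of $W_j$ have at most $k+L+2r\le2k$ neighbors altogether, and these include all of $W_{j+1}$. So, given $G$ and $W_j$, there are at most $(2k)^r$ possibilities for $W_{j+1}$.

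We claim that $S_j$ is exactly the set of vertices outside $W_j\cup W_{j+1}$ that have a neighbor in each of $W_j$ and $W_{j+1}$. One inclusion is goodness. For the other, consider the marker that replaces $W_j$ by $W_{j+1}$. A vertex introduced after it has no neighbor in $W_j$, and a vertex frozen before it has no neighbor in $W_{j+1}$. This proves the claim.

Hence $G$ and the sets $W_j$ determine all the sets $S_j$. They also determine $U_j=S_{j-1}\setminus S_j$ and $V_j=S_j\setminus S_{j-1}$, and thus the whole configuration. So $G$ arises from at most
\begin{equation}\label{eq:dup}
n^r(2k)^{r(p+1)}
\end{equation}
good configurations.

\subsection{Choice of the parameter $L$}\label{sub:L}

We have $p\le1+m/L$ and $\log n\le\log k+m/k$. Dividing~\eqref{eq:good} by~\eqref{eq:dup} gives
$$R_{n,k}\ \ge\ \Lambda_{n,k}\cdot\exp\Big(-O\Big(\frac{mL}k+\frac{m\log^2k}L+\log^2k\Big)\Big).$$
Taking $L=\lceil\sqrt k\log k\rceil$ proves the lower bound of Theorem~\ref{thm:main} for $m\ge2r$. If $m<2r$, then $\Lambda_{n,k}\le(nk)^m2^E=2^Ee^{O(\log^2k)}$. In this case it suffices to take the $2^E$ spanning subgraphs of the $k$-th power of a path, all of which have proper-pathwidth at most $k$.

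\section{The upper bound}\label{sec:upper}

We encode every graph of treewidth at most $k$ and count the codes. A leaf of the decomposition can be encoded more cheaply than other vertices, by a factor of order $k$. This makes branching rare, and the long unbranched parts are encoded by blocks.

\subsection{Description of the encoding}

Let $G$ be a spanning subgraph of a $k$-tree built from a $k$-clique $A_0$. For $v\notin A_0$, let $A(v)$ be the clique to which $v$ was joined. If $A(v)\ne A_0$, call the most recently created vertex $w$ of $A(v)$ the \emph{parent} of $v$. Then $A(v)=(A(w)\setminus\{u\})\cup\{w\}$ for a unique $u\in A(w)$. This defines a rooted forest on the $m$ vertices outside $A_0$, whose roots are the vertices with $A(v)=A_0$. Every edge of $G$ outside $A_0$ joins some $v$ to a vertex of $A(v)$.

A \emph{leaf} is a vertex of the forest without children. A vertex is \emph{plain} if it has exactly one child and this child is not a leaf. The subtree of a non-leaf $v_1$ starts with a possibly empty \emph{run} $v_1,\dots,v_t$ of plain vertices, each the parent of the next. The run is followed by a vertex $w=v_{t+1}$ that is neither plain nor a leaf. Write $A(v_{i+1})=(A(v_i)\setminus\{u_i\})\cup\{v_i\}$ for $i\le t$. Given $A(v_1)$, we encode the subtree, with all edges from its vertices $v$ to $A(v)$, in two stages. In this section $L=\lceil\sqrt k\rceil$.

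\smallskip\noindent\emph{The run.}
Let $\ell\le\min(L,t)$ be largest such that $u_1,\dots,u_\ell\in A(v_1)$. For $i,j\le\ell$, we have $u_i\in A(v_j)$ only if $j\le i$. So $V=\{v_1,\dots,v_\ell\}$, $U=\{u_1,\dots,u_\ell\}$, and the edges of $G$ from each $v_j\in V$ to $A(v_j)$ form a block on $A(v_1)$. We record this block, which determines $A(v_{\ell+1})$. There are three cases.
\begin{enumerate}
\item If $\ell=L$, we continue with the rest of the run.
\item If $\ell<L$ and $\ell<t$, then $u_{\ell+1}\in V$. We record $v_{\ell+1}$, its neighbors in $A(v_{\ell+1})$, and $u_{\ell+1}$, for which there are at most $L$ choices. Then we continue with the rest of the run.
\item If $\ell=t<L$, the run is finished.
\end{enumerate}

\noindent\emph{The vertex $w$.}
We record $w$ and its neighbors in $A(w)$. For each child of $w$ that is a leaf, we record only the child and its neighborhood, as a subset of $A(w)\cup\{w\}$. For each other child $v$, we record $A(v)$, for which there are $k$ choices, and we encode its subtree recursively.

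\smallskip
The code of $G$ consists of $A_0$, the graph $G[A_0]$, the roots that are leaves with their neighborhoods in $A_0$, and the codes of the subtrees of the other roots. It determines $G$.

\subsection{Number of codes}

We count all codes of this form by exponential generating functions, with $x$ marking the vertices outside the given active set. The counts do not depend on which $k$-set is given. Put $z=k2^kx$. By~\eqref{eq:block}, the blocks of length $\ell$ contribute at most $\delta_\ell z^\ell$. With $Q=\sum_{\ell<L}\delta_\ell z^\ell$, the three cases above show that the runs contribute at most
$$P=\frac Q{1-\delta_Lz^L-Q\,L\,2^kx}.$$
A leaf child contributes $\lambda=2^{k+1}x$. The set of children of $w$ is nonempty and is not a single non-leaf. Hence the generating function $f$ of the codes of subtrees of non-leaves is bounded by the limit of the iteration
\begin{equation}\label{eq:iter}
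f_0=0,\qquad kf_{j+1}=P\,z\,\big(e^{kf_j+\lambda}-1-kf_j\big),
\end{equation}
where $f_j$ accounts for the codes of recursion depth at most $j$.

Let $\eta=60\kappa/\sqrt k\le1/2$, and evaluate at the point $x$ for which $z=(1-\eta)/\theta$. Then $z<3$, and Lemma~\ref{lem:kappa} gives $\delta_\ell z^\ell\le\kappa(1-\eta)^\ell$. Therefore
$$Q\le\frac\kappa\eta=\frac{\sqrt k}{60},\qquad\delta_Lz^L\le\kappa e^{-60\kappa}\le\frac14,\qquad L\,2^kx\le\frac6{\sqrt k},\qquad\lambda\le\frac6k.$$
In particular the series for the runs converges, and $P\le\sqrt k/30$. If $kf_j\le k^{-1/2}$, then
$$e^{kf_j+\lambda}-1-kf_j\le\lambda+(kf_j+\lambda)^2\le10/k,$$
and~\eqref{eq:iter} gives $kf_{j+1}\le k^{-1/2}$. By induction, $f(x)\le k^{-3/2}$.

The forest is a set of rooted trees, so its codes have generating function $\exp(f(x)+2^kx)$, which is at most $e$ at our point. We conclude that
$$T_{n,k}\ \le\ \binom nk\,2^{\binom k2}\,m!\cdot e\,x^{-m}\ =\ e\,\Lambda_{n,k}\,(1-\eta)^{-m}\ =\ \Lambda_{n,k}\,e^{O(1+m/\sqrt k)}.$$
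Together with Section~\ref{sec:count}, this proves Theorem~\ref{thm:main} for all three parameters.

\section{The case of fixed treewidth}\label{sec:fixed}

Fix $k\ge2$ and an addable minor-closed class $\mathcal G$ of graphs of treewidth at most $k$. Write $B(y)=\sum_n\beta_ny^n$ for the series defined before Theorem~\ref{thm:sub}. Its radius of convergence $\rho$ is positive by Theorem~\ref{thm:bns}. In this section, constants may depend on $\mathcal G$ and $k$.

\subsection{Splitting a $2$-connected graph}

Let $N(D)$ denote the set of vertices outside $D$ that have a neighbor in $D$. We use the following result of Bouchitt\'e and Todinca~\cite{BT}. Let $H$ be an inclusion-minimal chordal supergraph of $G$ on the same vertex set, and let $X$ be a maximal clique of $H$. Then:
\begin{enumerate}
\item[(a)] no component $D$ of $G-X$ has $N(D)=X$;
\item[(b)] any two vertices of $X$ that are nonadjacent in $G$ both lie in $N(D)$ for some component $D$ of $G-X$.
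\end{enumerate}

\begin{lemma}\label{lem:split}
Let $q_0=3\cdot2^{k+1}$. There is a constant $K$ such that, for all large $n$,
\begin{equation}\label{eq:rec}
\beta_n\ \le\ K\sum_{(n_1,\dots,n_q)}\ \prod_{i=1}^qn_i\beta_{n_i}.
\end{equation}
The sum is over the tuples of positive integers with $q\le q_0$, with $n_i\le n/2+k+1$ for all $i$, and with $|n_1+\dots+n_q-n|\le K$.
\end{lemma}

\begin{proof}
Let $G\in\mathcal G$ be $2$-connected with $n$ vertices. Choose $H$ as above inside a $k$-tree containing $G$. The maximal cliques of $H$ have size at most $k+1$ and are the bags of a tree-decomposition of $G$. By the usual centroid argument, one of them, say $X$, is such that every component of $G-X$ has at most $n/2$ vertices.

Start with each component as a separate group. Merge two groups with the same neighborhood whenever their union has at most $n/2$ vertices. At the end there are at most three groups for each neighborhood. So we obtain groups $D_1,\dots,D_q$ with $q\le q_0$.

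Let $D$ be a group and let $S=N(D)$. Let $G_D$ be obtained from $G[D\cup S]$ by adding a vertex $v^*$ with neighborhood $S$. We claim that $G_D$ is a $2$-connected member of $\mathcal G$.

By (a) there is a vertex $w\in X\setminus S$. Let $D^*$ be the component of $G-S$ that contains $w$. It is disjoint from $D$, because $D$ is a union of components of $G-S$. By (b), every vertex of $S$ is adjacent to $w$ or to a component of $G-X$ that is adjacent to $w$. So every vertex of $S$ has a neighbor in $D^*$. Contracting $D^*$ shows that $G_D$ is a minor of $G$, and hence $G_D\in\mathcal G$.

As $S$ separates $D$ from $w$, we have $|S|\ge2$. Each component of $G[D]$ has neighborhood $S$, so $G_D$ stays connected after deleting $v^*$ or a vertex of $S$. If $v\in D$, then every vertex of $D\setminus\{v\}$ has a path to $S$ in $G-v$, and $S\cup\{v^*\}$ is connected in $G_D$. So $G_D-v$ is connected too, and the claim holds.

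Now fix the sets $D$ and $S$, of sizes $d$ and $s$, and put $\nu=d+s+1$. There are $\nu!\,\beta_\nu$ two-connected graphs of $\mathcal G$ on $D\cup S\cup\{v^*\}$. By symmetry, each $s$-subset of $D\cup S$ is the neighborhood of $v^*$ in the same number of them. So the number of possibilities for $G_D$ is at most
$$\frac{\nu!\,\beta_\nu}{\binom{d+s}s}=d!\,s!\,\nu\beta_\nu.$$

The graph $G$ is determined by the partition $(X,D_1,\dots,D_q)$, the graph $G[X]$, the sets $S_i=N(D_i)\subsetneq X$, and the graphs $G_{D_i}$. There are at most $n!/\prod_i|D_i|!$ partitions with given sizes, and a bounded number of choices for $|X|$, $G[X]$, and the $S_i$. Setting $n_i=|D_i|+|S_i|+1$ and dividing by $n!$ gives~\eqref{eq:rec}. \qed
\end{proof}

\subsection{Proof of subcriticality}

The next argument is a bootstrap from a small tail to exponential decay, of the kind familiar from finite-size criteria in percolation.

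\begin{lemma}\label{lem:div}
If $\rho<\infty$, then $\sum_nn^2\beta_n\rho^n=\infty$.
\end{lemma}

\begin{proof}
Put $a_n=n^2\beta_n\rho^n$, and suppose that $\alpha=\sum_na_n$ is finite. For large $n$, every tuple in~\eqref{eq:rec} has entries at most $2n/3$ and sum at least $11n/12$. So its two largest entries are both at least $n/(4q_0)$, and $n^2\le16q_0^2\prod_in_i$. Hence there are constants $n_0$ and $K_1$ such that, for $n>n_0$ and $1\le t\le2$,
\begin{equation}\label{eq:rec2}
a_nt^n\ \le\ K_1\sum_{(n_1,\dots,n_q)}\ \prod_{i=1}^qa_{n_i}t^{n_i},
\end{equation}
where the sum is over the same tuples.

Let $0<\varepsilon\le1$. Choose an integer $M\ge n_0$ with $\sum_{j\ge M/(4q_0)}a_j\le\varepsilon$. Put $t=2^{1/M}$ and $F_N=\sum_{M<n\le N}a_nt^n$. Sum~\eqref{eq:rec2} over $M<n\le N$. Each tuple occurs for at most $2K+1$ values of $n$. All its entries are at most $N-1$, and two of them are at least $M/(4q_0)$. Since $t^j\le2$ for $j\le M$, we obtain
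$$F_N\ \le\ K_2\,(2\varepsilon+F_{N-1})^2\,(1+2\alpha+F_{N-1})^{q_0},$$
where $K_2$ does not depend on $\varepsilon$, $M$, or $N$.

Take $\varepsilon$ so small that $9K_2\,\varepsilon\,(2+2\alpha)^{q_0}\le1$. Then $F_{N-1}\le\varepsilon$ implies $F_N\le\varepsilon$. As $F_M=0$, we get $F_N\le\varepsilon$ for all $N$. So $B$ converges at $t\rho>\rho$, a contradiction. \qed
\end{proof}

The function $yB''(y)$ is continuous on $[0,\rho)$ and vanishes at $0$. It tends to infinity as $y\to\rho$. For finite $\rho$ this is Lemma~\ref{lem:div}, and otherwise it follows from $B''\ge1$. So it takes the value $1$ at some $\tau<\rho$, which proves Theorem~\ref{thm:sub}.

\subsection{The asymptotic formula}

The passage from subcriticality to asymptotics is standard~\cite{DFKKR}, and we recall it. For $k\ge1$, a graph has treewidth at most $k$ if and only if all its $2$-connected components do. So this class is addable, and Theorem~\ref{thm:sub} applies to it. If $C(x)$ is the exponential generating function of its connected members, then $y(x)=xC'(x)$ satisfies
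$$y=x\,\varphi(y),\qquad\varphi(y)=\exp(B'(y)).$$
All coefficients of $\varphi$ are positive, and $\tau\varphi'(\tau)=\varphi(\tau)$ with $\tau<\rho$. By the singular inversion theorem~\cite[Theorem VI.6]{FS}, $y(x)$ has a unique dominant singularity at $1/\gamma_k=\tau/\varphi(\tau)$ and extends to a $\Delta$-domain. There it satisfies $y=\tau-dZ+O(Z^2)$, with $d>0$ and $Z=\sqrt{1-\gamma_kx}$. Integration gives
$$C(x)=C_0-\tau Z^2+\tfrac23dZ^3+O(Z^4).$$
So $\sum_nT_{n,k}x^n/n!=e^{C(x)}$ has an expansion of the same shape, in which $Z^3$ has the positive coefficient $\frac23de^{C_0}$. The transfer theorem~\cite[Chapter VI]{FS} yields $T_{n,k}\sim g_kn^{-5/2}\gamma_k^{\,n}n!$ with $g_k>0$.

Finally, $\gamma_k=\lim_n(T_{n,k}/n!)^{1/n}$, so the estimate for $\gamma_k$ follows from Theorem~\ref{thm:main}. This completes the proof of Theorem~\ref{thm:fixed}.

\section{Concluding remarks and further research}\label{sec:further}

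The constant $\theta$ is given as a limit. Lemmas~\ref{lem:theta} and~\ref{lem:kappa} show that $\delta_\ell^{1/\ell}=\theta+O(1/\ell)$, but we have no closed form for $\theta$, and our numerical bounds are crude. Recognizing staircases, a problem raised by Wilf, is NP-complete~\cite{FRV}, so a simple structural description of them seems unlikely.

The term $\log^2k$ in Theorem~\ref{thm:main} cannot be improved. Indeed, for $m=\lfloor2\log_2k\rfloor$ we have
$$\frac{\Lambda_{n,k}}{T_{n,k}}\ \ge\ \frac{\Lambda_{n,k}}{2^{\binom n2}}\ \ge\ (\theta k^2)^m\,2^{-\binom m2}\ =\ 2^{(2+o(1))\log_2^2k}.$$
We do not claim that the other error term is optimal. It would be interesting to decide whether $\gamma_k=(\theta k+O(1))\,2^k$.

Theorem~\ref{thm:sub} makes the theory of subcritical classes available for graphs of bounded treewidth. For instance, by the theorem of Panagiotou, Stufler, and Weller~\cite{PSW}, a uniformly random connected labeled graph of treewidth at most $k$, with distances divided by $\sqrt n$, converges to a multiple of the Brownian continuum random tree. Our proof does not provide equations for $B$, and it remains to compute $g_k$ and $\gamma_k$ for individual $k\ge3$.

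\end{document}
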